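\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\q}{\mathbf q}
\newcommand{\m}{\mathbf m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
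\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\title[A Nakayama result without completion]{A Nakayama result without completion\\ for the quantum K-theory of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu, Mihalcea, Sharpe, Xu, Zhang and Zou showed that quantizing the relations in a presentation of $\K_T(G/P)$ gives a presentation of the quantum K-ring, after completion in the quantum parameters. We remove the completion. Every presentation has a polynomial quantization, with the same generators and the same number of relations, which presents the polynomial quantum K-ring once a single polynomial $d(\q)$ with $d(0)=1$ is inverted. An arbitrary polynomial quantization determines this ring with no denominators, as the normalization of one irreducible component, and presents it exactly when it defines a normal domain. In general $d$ can be neither omitted nor replaced by $\prod_i(1-q_i)$.
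\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A presentation of the cohomology ring of a Fano manifold becomes a presentation of its small quantum cohomology ring when the relations are corrected one at a time. This theorem of Siebert and Tian \cite{ST} needs no power series, because the grading makes Nakayama's lemma available. Building on \cite{GMSZ}, Gu, Mihalcea, Sharpe, Xu, Zhang and Zou \cite[Theorem~4.1]{Nak} proved a counterpart for the quantum K-ring \cite{Giv,Lee} of a homogeneous space $X=G/P$. Put $R=\K_T(\pt)$ and suppose that
\[
\K_T(X)=R[m_1,\dots,m_s]/\langle P_1,\dots,P_r\rangle .
\]
Their theorem says that any quantum relations $\tilde P_i$ specializing to the $P_i$ at $\q=0$ generate the ideal of $\QK_T(X)$ in the completed ring $R[m_1,\dots,m_s]\ps{\q}$. They also observe that one has to complete, or at least invert elements such as $1-q_i$; see \cite[Section~5.3]{Nak}.

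The structure constants of $\QK_T(X)$ are nevertheless polynomials in $\q$ \cite{ACT,Kato}, so the quantum K-ring has a form $A$ over $R[\q]$. A completed presentation describes only the formal neighbourhood of $\q=0$, and cannot be evaluated at other values of $\q$. The purpose of this paper is to prove a Siebert--Tian theorem for $A$ itself, for every $G/P$ and every presentation of $\K_T(X)$. It is Theorem~\ref{thm:main}, and it has two parts.
\begin{enumerate}
\item One can always choose \emph{polynomials} $\tilde P_1,\dots,\tilde P_r$ that present $A[1/d]$, for some $d\in R[\q]$ with $d(0)=1$. The zeros of $d$ can be kept away from any finite set of parameter values at which the $m_j$ generate the ring.
\item For \emph{any} polynomial quantization, exactly one irreducible component of the scheme $\{\tilde P_i=0\}$ meets $\q=0$, and $\Spec A$ is its normalization. The $\tilde P_i$ present $A$ if and only if they define a normal domain.
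\end{enumerate}
One would like to take $d=1$ in (1), or at least $d=\prod_i(1-q_i)$. Both statements are false, even if the generators may receive quantum corrections. The first fails for every $X$ other than a point (Proposition~\ref{prop:sharp}), and the second fails for $\bP^1$ (Example~\ref{ex:K1}). The second does hold for a natural class of $G$-equivariant presentations (Proposition~\ref{prop:homog}).

Part (1) is not a formal consequence of the completed statement. The ring defined by the $\tilde P_i$ need not be finite over $R[\q]$: it can have extra components that escape to infinity as $\q\to0$ and survive every localization in $\q$. In Section~\ref{sec:alg} we remove them by patching projective modules. This technique comes from the work of Mohan Kumar \cite{MK} and Mandal \cite{Man} on generators of ideals; see also \cite{BK}. Their lifting theorems need the number of relations to be large compared with the dimension. We avoid that hypothesis by means of a Quillen--Suslin theorem over Laurent series.

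Part (2) rests on the fact that $A$ is a normal domain, which is Theorem~\ref{thm:normal}. We deduce it from the Chevalley formula of Lenart, Naito and Sagaki \cite{LNS} and from results of Kato \cite{Kato,KatoP}.

In Section~\ref{sec:Whitney} we apply (2) to show that the Whitney presentation of \cite{Nak} holds as soon as the $1-q_i$ are inverted. That section also discusses other presentations in the literature and contains the examples.

\section{About lifting generators of ideals}\label{sec:alg}

Rings are commutative, and the unit ideal has infinite height. A \emph{mixed polynomial ring} is a polynomial ring over $\Z$ in finitely many variables, some of which are inverted. A unimodular row is \emph{completable} if it is the first row of an invertible matrix, or equivalently if its kernel is free. This is automatic if its length is at most $2$, or if one entry is a unit. We use three known results; a general reference is \cite{Lam}.

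\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(Quillen \cite{Qui}, Suslin)} Let $C$ be a ring and $E$ a finitely generated projective $C[x]$-module. If $E[1/g]$ is free for a monic polynomial $g$, then $E$ is free.
\item \textup{(Lindel \cite{Lin}, Popescu \cite{Pop})} If $\Lambda$ is a localization of a polynomial ring over $\Z$, then every finitely generated projective $\Lambda[m_1,\dots,m_s]$-module is extended from $\Lambda$.
\item \textup{(Mohan Kumar \cite{MK})} Let $\F$ be a field and $s\ge2$. An ideal of $\F[m_1,\dots,m_s]$ whose quotient is a zero-dimensional local complete intersection is generated by $s$ elements.
\end{enumerate}
\end{thm}

Monic polynomials are units in the Laurent series ring $C\ls{x^{-1}}$. Each element of this ring is the sum of its \emph{polynomial part} and an element of $x^{-1}C\ps{x^{-1}}$.

\begin{lemma}\label{lem:horrocks}
Let $C$ be a domain.
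\begin{enumerate}
\item An ideal of $C[x]$ that generates the unit ideal of $C\ls{x^{-1}}$ contains a monic polynomial.
\item A finitely generated projective $C[x]$-module that becomes free over $C\ls{x^{-1}}$ is free.
\item Let $g\in C[x]$ be monic, with $g(0)$ a unit. A finitely generated projective $C[x^{\pm1}]$-module that becomes free after inverting $g$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\sum f_ih_i=1$ with the $f_i$ in the ideal. For large $N$, replacing each $h_i$ by the polynomial part of $x^Nh_i$ gives a monic polynomial of degree $N$.

(2) Realize the module $E$ as a summand of a free module, and take a basis over $C\ls{x^{-1}}$. Truncate its coordinates at a high order, project to $E[1/x]$, and multiply by a power of $x$. This gives elements $e_1,\dots,e_n\in E$ that still form a basis over $C\ls{x^{-1}}$. By (1), the zeroth Fitting ideal of $E/\langle e_1,\dots,e_n\rangle$ contains a monic $g$. Thus $E[1/g]$ is projective of rank $n$ with $n$ generators, hence free, and Theorem~\ref{thm:known}(1) applies.

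(3) The sets $x\neq0$ and $g\ne0$ cover $\Spec C[x]$. Glue the given module to a free module on the second set and apply Theorem~\ref{thm:known}(1).
\end{proof}

The next lemma is due to Suslin \cite{Sus}. We recall the argument.

\begin{lemma}\label{lem:monic}
Let $C\ne\Z$ be a mixed polynomial ring and $\fb\subset C$ an ideal of height at least $2$. One can write $C=C'[z]$ or $C=C'[z^{\pm1}]$ in such a way that $\fb$ contains a monic polynomial in $z$ of positive degree, whose constant term is a unit in the second case.
\end{lemma}

\begin{proof}
List the variables as $u_0,\dots,u_n$, the inverted ones first. Passing to the ideal of leading coefficients with respect to a variable does not decrease the height \cite[Chapter~III, \S3]{Lam}. Apply this to $\fb\cap\Z[u_0,\dots,u_n]$, successively for $u_n,\dots,u_0$. As $\dim\Z=1$, we obtain $F\in\fb$ with lexicographically leading coefficient $1$.

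Put $z=u_0$ and let $D$ be large. If no variable is inverted, the substitution $u_i=u_i'+z^{D^i}$ for $i\geq1$ makes $F$ monic. Otherwise, construct $F'\in\fb$ in the same way from the inverses of the inverted variables. For $i\ge1$, substitute $u_i=u_i'z^{D^i}$ if $u_i$ is inverted and $u_i=u_i'+z^{D^i}+z^{-D^i}$ if not. The top coefficient of $F$ and the bottom coefficient of $F'$ in $z$ are then units. A unit multiple of $z^NF+z^{-N}F'$, with $N$ large, has the required form. Multiplying by $z+1$ makes the degree positive.
\end{proof}

The following proof combines Weierstrass preparation with the Quillen--Suslin method, as is done for Tate algebras over a field in \cite{Lut} and \cite[Section~6]{Ked}.

\begin{prop}\label{prop:QS}
If $C\neq\Z$ is a mixed polynomial ring, then every unimodular row over $C\ls y$ is completable.
\end{prop}

\begin{proof}
Let $(v_1,\dots,v_r)$ be the row, with $r\ge3$. By prime avoidance, after adding multiples of $v_1$ to the other entries, the ideal $\langle v_2,\dots,v_r\rangle$ has height at least $2$. Let $\fc$ be its intersection with $C\ps y$, and let $\fb\subset C$ be the reduction of $\fc$ modulo $y$. The minimal primes of $\fc$ have height at least $2$ and do not contain $y$. So $\fc$ lies in no prime $\langle\pi,y\rangle$ with $\pi\in C$, since such a prime has height at most $2$. As $C$ is factorial, $\fb$ has height at least $2$.

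Let $F_0\in\fb$, of degree $e$ in $z$, be given by Lemma~\ref{lem:monic}. Multiply $v_1$ by a high power of $y$ and add a lift of $F_0$ in $\fc$. Now $v_1\in C\ps y$ and $v_1\equiv F_0$ modulo $y$. The ring $C\ps y/\langle v_1\rangle$ is $y$-adically complete and has no $y$-torsion. Modulo $y$ it is free over $C'$ on $1,z,\dots,z^{e-1}$, so it is free over $C'\ps y$ on the same elements. Expanding $z^e$ gives a monic $g\in C'\ps y[z]$ that is a multiple of $v_1$ and reduces to $F_0$. The quotient $g/v_1$ is $1$ modulo $y$, hence a unit, and we may assume that $v_1=g$.

Let $L'$ be $C'\ls y[z]$ or $C'\ls y[z^{\pm1}]$, according to the case. Then $L'/\langle g\rangle=C\ls y/\langle g\rangle$. After reducing $v_2,\dots,v_r$ modulo $g$, our row is therefore a unimodular row over $L'$. Its kernel becomes free when $g$ is inverted. It is free by Theorem~\ref{thm:known}(1) or Lemma~\ref{lem:horrocks}(3).
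\end{proof}

Write $\m=(m_1,\dots,m_s)$, $\q=(q_1,\dots,q_k)$ and $\fq=\langle q_1,\dots,q_k\rangle$.

\begin{thm}\label{thm:lift}
Let $R$ be a mixed polynomial ring and $A\ne0$ an $R[\q]$-algebra that is free of finite rank as a module. Suppose that $\sigma_1,\dots,\sigma_s\in A$ induce an isomorphism $R[\m]/\langle P_1,\dots,P_r\rangle\simeq A/\fq A$. Let $\fp_1,\dots,\fp_l$, with $l\ge0$, be maximal ideals of $R[\q]$ such that each $A/\fp_\nu A$ is a local complete intersection generated by the $\sigma_j$.

Then there are $d\in1+\fq$, lying in no $\fp_\nu$, and $\tilde P_i\in R[\q][\m]$ with $\tilde P_i\equiv P_i$ modulo $\fq$, such that $m_j\mapsto\sigma_j$ induces an isomorphism
\[
R[\q][1/d][\m]/\langle\tilde P_1,\dots,\tilde P_r\rangle\simeq A[1/d].
\]
\end{thm}

\begin{proof}
We may assume that the $\fp_\nu$ are distinct and do not contain $\fq$. Put $\F_\nu=R[\q]/\fp_\nu$ and
\[
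\fa=\fq\cap\fp_1\cap\dots\cap\fp_l,\qquad \Lambda=(1+\fa)^{-1}R[\q].
\]
Then $\fa$ lies in the Jacobson radical of $\Lambda$, and $\Lambda/\fa\Lambda=R\times\prod_\nu\F_\nu$. By Nakayama's lemma, the map $\Lambda[\m]\to A\otimes\Lambda$ is onto; let $I$ be its kernel. Since $A$ is free, $I/\fa I$ is the kernel of the reduction of this map modulo $\fa$.

It suffices to find $r$ generators of $I$ that reduce to the $P_i$ modulo $\fq$. Indeed, we can clear their denominators by an element of $1+\fa$. The kernel of $R[\q][\m]/\langle\tilde P_i\rangle\to A$ is then a finitely generated ideal, and the cokernel is a finite $R[\q]$-module. Both vanish over $\Lambda$, so both are killed by one $d\in1+\fa$.

If $s=0$, then $I=0$. If $s=1$, then $I$ is generated by the characteristic polynomial $F$ of $\sigma_1$. In that case $P_i=u_iF|_{\q=0}$ for a unimodular row $(u_i)$ over $R[m_1]$, and we take $\tilde P_i=u_iF$. From now on $s\ge2$. By Krull's height theorem, $r\ge s$.

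\smallskip\noindent\emph{Step 1: a frame at infinity.}
Write $\mathbf P=(P_1,\dots,P_r)$. By Theorem~\ref{thm:known}(3), the ideal $I/\fp_\nu I\subset\F_\nu[\m]$ is generated by a row $\mathbf P^\nu$ of length $r$. By the Cayley--Hamilton theorem, both $I$ and $\langle\mathbf P\rangle\subset R[\m]$ contain a monic polynomial in any one of the variables. In particular $\mathbf P$ is nonzero modulo each $\fp_\nu$.

Put $x=m_s$, and substitute $m_j+x^{D^j}$ for $m_j$ when $j<s$, with $D$ large. After this change of variables, each of the rows $\mathbf P^\nu$ and $\mathbf P\bmod\fp_\nu$ has an entry whose leading coefficient in $x$ is a nonzero constant. Set
\[
\m'=(m_1,\dots,m_{s-1}),\qquad C=\Lambda[\m'],\qquad L=C\ls{x^{-1}}.
\]
The row $\mathbf P$ is unimodular over $R[\m']\ls{x^{-1}}\subset L$. By Proposition~\ref{prop:QS}, it is the first row of some $\Gamma^0\in\GL_r(L)$. Over $\F_\nu[\m']\ls{x^{-1}}$ the rows $\mathbf P$ and $\mathbf P^\nu$ each have a unit entry, so they differ by a product of elementary matrices. By the Chinese remainder theorem, these products lift to one such product $\epsilon$ over $L$ with $\epsilon\equiv1$ modulo $\fq$. The first row $\Gamma_1$ of $\Gamma=\Gamma^0\epsilon$ reduces to $\mathbf P$ modulo $\fq$ and to $\mathbf P^\nu$ modulo $\fp_\nu$.

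\smallskip\noindent\emph{Step 2: relations with no zeros at infinity.}
Choose $f^0\in I^r$ lifting $\mathbf P$ and all the $\mathbf P^\nu$. Then $I=\langle f^0\rangle+\fa I$, and $f^0\equiv\Gamma_1$ modulo $\fa L$.

Let $\Gamma_2$ be the second row of $\Gamma$, and let $w$ be the polynomial part of $x^N\Gamma_2$. For large $N$, replacing $\Gamma_2$ by $x^{-N}w$ multiplies $\det\Gamma$ by an element of $1+x^{-1}C\ps{x^{-1}}$. We may therefore assume that $\Gamma_2\in C[x]^r$. Let $h_1,\dots,h_r$ be the columns of $\Gamma^{-1}$, choose $g\in I$ monic in $x$, and put $h=h_1+g^{-1}h_2$. Thus $\Gamma_1h=1$ and $\Gamma_2h=g^{-1}$. The element $f^0h-1$ lies in $\fa L$, so its polynomial part $p$ lies in $\fa C[x]$. Define
\[
f=f^0-pg\,\Gamma_2\in I^r .
\]
We still have $I=\langle f\rangle+\fa I$, and now $fh=f^0h-p\in1+x^{-1}C\ps{x^{-1}}$ is a unit. Hence $f$ is unimodular over $L$. Its kernel over $L$ is isomorphic to $L^r/Lh$, which is free on $h_2,\dots,h_r$.

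\smallskip\noindent\emph{Step 3: patching.}
By Lemma~\ref{lem:horrocks}(1), the ideal $\langle f\rangle$ contains a monic polynomial in $x$, so $I/\langle f\rangle$ is a finite $C$-module. It equals $\fa$ times itself, so it is killed by some $c\in1+\fa C$. The ring $C/(I\cap C)$ is finite over $\Lambda$, so $c$ is a unit there. Choose a nonzero $c'\in I\cap C$ with $\langle c,c'\rangle=C$. We have two surjections
\[
f\colon C[1/c][x]^r\to I[1/c],\qquad (1,0,\dots,0)\colon C[1/c'][x]^r\to I[1/c']=C[1/c'][x].
\]
Over $C[1/(cc')][x]$ the row $f$ is unimodular. Its kernel becomes free over $C[1/(cc')]\ls{x^{-1}}$ by Step~2, so it is free by Lemma~\ref{lem:horrocks}(2). The two surjections are thus isomorphic on the overlap. They glue to a surjection $\phi\colon E\to I$, where $E$ is a projective $\Lambda[\m]$-module of rank $r$.

Since $c\equiv1$ modulo $\fa$, the module $E/\fa E$ has a basis on which $\phi$ is given by $f$. By Theorem~\ref{thm:known}(2), $E$ is extended from the $\Lambda$-module $E/\langle\m\rangle E$. That module is projective and is free modulo $\fa$, hence free. So $E$ is free. Every basis of $E/\fq E$ lifts to a basis of $E$, because $\GL_r(R[\m])\subset\GL_r(\Lambda[\m])$. Lift the basis on which $\phi$ is given by $\mathbf P$. Its image under $\phi$ is the required set of generators.
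\end{proof}

For relations that are lifted arbitrarily, normality can take the place of completeness.

\begin{prop}\label{prop:normalization}
Let $\Lambda$ be a Noetherian domain with a proper ideal $\fq$. Let $A$ be a $\Lambda$-algebra that is a normal domain and a free module of finite rank. Let $\varphi\colon M\to A$ be a homomorphism of finitely generated $\Lambda$-algebras that is an isomorphism modulo $\fq$. Then $\fn=\ker\varphi$ is the only minimal prime of $M$ with $\fn+\fq M\ne M$, and $A$ is the normalization of $M/\fn$. In particular, $\varphi$ is an isomorphism if and only if $M$ is a normal domain.
\end{prop}

\begin{proof}
The cokernel of $\varphi$ is a finite $\Lambda$-module that vanishes modulo $\fq$, so some $d\in1+\fq$ kills it. Hence $M/\fn\subset A$ is a finite extension of domains with the same fraction field, and $A$ is the normalization.

The surjection $M[1/d]\to A[1/d]$ splits as a map of $\Lambda[1/d]$-modules. Reducing it modulo $\fq$ gives $\fn=\fq\fn$, so $g\fn=0$ for some $g\in1+\fq M$. As $\fn\subset\fq M\neq M$, we have $g\notin\fn$. Every prime contains $g$ or $\fn$. Thus $\fn$ is minimal, and every other minimal prime contains $g$.
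\end{proof}

\section{The polynomial quantum K-ring of a flag variety}\label{sec:QK}

\subsection{Preliminaries}
Let $G$ be a connected complex reductive group, and let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup. Put $X=G/P$. The ring $R=\K_T(\pt)$ is a Laurent polynomial ring over $\Z$, and $\bK$ denotes its fraction field. Let $W$ be the Weyl group and $Q^\vee$ the coroot lattice. Number the simple roots $\alpha_1,\dots,\alpha_n$ so that $\alpha_{k+1},\dots,\alpha_n$ belong to the Levi subgroup of $P$. For $\gamma=\sum\gamma_i\alpha_i^\vee$ put $\q^\gamma=q_1^{\gamma_1}\cdots q_k^{\gamma_k}$. For $w\in W$, let $\cO^w$ be the class of the opposite Schubert variety through $wP$.

By \cite{ACT,Kato}, the submodule
\[
A=A(X)=\K_T(X)[\q]\subset\QK_T(X)
\]
is closed under the quantum product. It is free of finite rank over $R[\q]$, and $\QK_T(X)=A\otimes_{R[\q]}R\ps\q$. The group $W$ acts on $A$ by ring automorphisms fixing $\q$ \cite{MiNS}. If the derived group of $G$ is simply connected, then $R$ and $\K_G(X)$ are free over $R^W$, and $\K_T(X)=R\otimes_{R^W}\K_G(X)$; see \cite{StP} and \cite[Chapter~6]{CG}. In that case
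\begin{equation}\label{eq:inv}
A^W=\K_G(X)[\q],\qquad A=R\otimes_{R^W}A^W .
\end{equation}

For a product of groups we have $A(X_1\times X_2)=A(X_1)\otimes_\Z A(X_2)$. Indeed, the space of three-pointed genus zero stable maps to $X_1\times X_2$ maps birationally onto the product of the spaces for the factors, compatibly with evaluation. All these spaces are irreducible with rational singularities \cite{FP,KP}, so the K-theoretic Gromov--Witten invariants multiply. The results quoted below for simple groups therefore hold for semisimple ones.

\subsection{The $G$-equivariant ring}\label{sec:Geq}
In this subsection $G$ is semisimple and simply connected, with fundamental weights $\omega_i$. We denote by $\cL_\lambda$ the homogeneous line bundle whose fibre at the base point has character $e^\lambda$.

In $\QK_T(G/B)$ put $a_i=\cL_{\omega_i}$ and $b_i=(1-q_i)a_i^{-1}$. Here and below, products and inverses of these elements are quantum ones. For a weight $\lambda=\sum\lambda_i\omega_i$ set
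\[
Z_\lambda=\prod_{i=1}^n a_i^{\max(\lambda_i,0)}\,b_i^{\max(-\lambda_i,0)} .
\]
The hyperplanes $\langle\cdot,\alpha^\vee\rangle\in\Z$ cut the real weight space into alcoves. Choose a shortest alcove path from the fundamental alcove $\mathsf A$ to $\mathsf A+\lambda$. Let $\ell(\lambda)$ be its length, and let $r_1,\dots,r_{\ell(\lambda)}$ be the affine reflections in the walls it crosses. For $J=\{j_1<\dots<j_p\}$ put $r_J=r_{j_1}\cdots r_{j_p}$, and let $\bar r_J\in W$ be its linear part. We use the following two results.

\begin{enumerate}
\item[(C)] (Lenart--Naito--Sagaki, Kato) There is an expansion
\[
Z_\lambda=\sum_J\pm\,e^{r_J(\lambda)}\,\q^{\mathrm{down}(J)}\,\cO^{\bar r_J}.
\]
The sum runs over certain subsets $J\subset\{1,\dots,\ell(\lambda)\}$, called admissible. Each $\mathrm{down}(J)$ is an effective degree, and $J=\emptyset$ contributes $e^\lambda$.
\item[(P)] (Kato \cite{KatoP}) Push-forward along $\pi\colon G/B\to X$, together with $q_i\mapsto1$ for $i>k$, is a ring homomorphism $A(G/B)\to A(X)$.
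\end{enumerate}

Statement (C) is the Chevalley formula for an arbitrary weight \cite[Theorem~33]{LNS}, applied to the weight $-\lambda$ and the unit class. We have set the loop parameter equal to $1$ and transported the formula by the isomorphism of \cite{Kato}, in the conventions of \cite{MNS}. The sum over tuples of partitions in that formula becomes $\prod_i(1-q_i)^{-\max(-\lambda_i,0)}$, and is absorbed into the $b_i$. We do not need to know which subsets are admissible.

In type A, the next proposition is closely related to the Toda presentations of \cite{MNS,AHMOX}. For us it is a step towards normality.

\begin{prop}\label{prop:poly}
The ring $A^W$ is a polynomial ring over $\Z$ in the images of $a_1,\dots,a_k$ and $b_1,\dots,b_n$, and $q_i=1-a_ib_i$ for $i\le k$. Consequently, $A$ has a presentation over $R[\q]$ with $n+k$ generators and $n+k$ relations.
\end{prop}

\begin{proof}
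By (C), each $Z_\lambda$ lies in $A(G/B)$, and it is $W$-invariant. Restriction to the base point identifies $A(G/B)^W$ with $R[q_1,\dots,q_n]$ as a $\Z[q_1,\dots,q_n]$-module. It kills $\cO^w$ for $w\ne1$, so only the terms of (C) with $\bar r_J=1$ survive.

For such a term $r_J$ is a translation, so $r_J(\mathsf A+\lambda)=\mathsf A+r_J(\lambda)$. This alcove is the end of the path obtained by folding the chosen path at the walls in $J$. Hence $\ell(r_J(\lambda))\le\ell(\lambda)-|J|$. It follows that $Z_\lambda$ restricts to $e^\lambda$ plus a combination of $e^\mu$ with $\ell(\mu)<\ell(\lambda)$. By induction on $\ell$, the $Z_\lambda$ span $A(G/B)^W$ over $\Z[q_1,\dots,q_n]$. Since $q_i=1-a_ib_i$, the $a_i$ and $b_i$ generate this ring.

The map (P) sends $A(G/B)^W$ onto $A^W$, because $\pi_*\pi^*=\mathrm{id}$. For $i>k$ it kills $a_i$, since $\pi$ factors through a $\bP^1$-bundle on whose fibres $\cL_{\omega_i}$ has degree $-1$. So $A^W$ is generated by the $n+k$ stated elements. It is finite and free over $R^W[\q]$, which is a polynomial ring over $\Z$ in $n+k$ variables. Comparing Krull dimensions shows that the generators satisfy no relation.

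For the last assertion, express the $n+k$ variables of $R^W[\q]$ in terms of the generators, and use \eqref{eq:inv}.
\end{proof}

\subsection{Normality}

\begin{thm}\label{thm:normal}
For every reductive $G$ and every $P$, the ring $A$ is a normal domain, and its fibres over $\Spec R[\q]$ are local complete intersections.
\end{thm}

The difficulty lies along the divisors $e^\alpha=1$, where $R$ is ramified over $R^W$. Two lemmas deal with them. In both, $G$ is semisimple and simply connected, $\alpha$ is a root, $u\in R$ is a prime factor of $1-e^\alpha$, and $V=R_{\langle u\rangle}$. This is a discrete valuation ring containing $\mathbb Q$, and $1-e^\alpha$ is a uniformizer.

\begin{lemma}\label{lem:blocks}
The ring $A\otimes_{R[\q]}V\ps\q$ is a product of algebras indexed by the orbits of $s_\alpha$ on $X^T$. An orbit with one point gives $V\ps\q$. An orbit with two points gives $V\ps\q[z]/\langle z^2-\Delta\rangle$, where $\Delta\equiv u^2$ modulo $\fq$.
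\end{lemma}

\begin{proof}
The fixed locus of $\ker\alpha\subset T$ has one component for each orbit, which is a point or a $\bP^1$ with weights $\pm\alpha$. By the localization theorem, $\K_T(X)\otimes_RV$ is the corresponding product of copies of $V$ and of $\{(f,f')\in V^2:f\equiv f'\bmod u\}$. The idempotents lift over $V\ps\q$. In a factor of rank two, lift $(u,-u)$ to an element $z$ and complete the square.
\end{proof}

In the same way, $A\otimes_{R[\q]}\bK\ps\q$ is a product of copies of $\bK\ps\q$ indexed by $X^T$. So restriction to a fixed point $p$ lifts uniquely to an $R[\q]$-algebra homomorphism $\rho_p\colon A\to\bK\ps\q$.

\begin{lemma}\label{lem:poles}
We have $\rho_p(A)\subset V\ps\q$ if and only if $s_\alpha p=p$.
\end{lemma}

\begin{proof}
We use the K-homology $\K_T(\Gr)$ of the affine Grassmannian, with its Pontryagin product \cite{LSS}. It has an $R$-basis of Schubert classes $\cO_{wt_\gamma}$, indexed by the minimal representatives of the cosets of $W$ in the affine Weyl group. Here $\gamma\in Q^\vee$ is antidominant, and $t_\gamma$ occurs for every antidominant $\gamma$. The rule
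\begin{equation}\label{eq:Peterson}
\cO_{wt_\gamma}\longmapsto\q^\gamma\cO^w
\end{equation}
defines an $R$-algebra homomorphism $\K_T(\Gr)\to A[\q^{-1}]$. For $G/B$ this was conjectured in \cite{LLMS} and proved in \cite{Kato}. The general case follows from (P), and is also proved in \cite{CL}.

The classes $[\mu]$ of the fixed points $\mu\in Q^\vee$ have three standard properties.
\begin{enumerate}
\item[(a)] We have $[\mu][\mu']=[\mu+\mu']$ and $[0]=1$.
\item[(b)] The class $[\alpha^\vee]-1$ is divisible by $1-e^\alpha$, because the two points are joined by a $T$-stable $\bP^1$ with weights $\pm\alpha$.
\item[(c)] Let $\beta\in Q^\vee$ be antidominant. The $[\mu]$ with $\mu$ in the convex hull of $W\beta$ have the same $\bK$-span as the $\cO_{wt_\gamma}$ with $\gamma-\beta$ a nonnegative sum of simple coroots. This is the localization theorem for the Schubert variety of $t_\beta$.
\end{enumerate}

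Compose \eqref{eq:Peterson} with $\rho_p$ and set every $q_i$ equal to one variable $\tau$. This gives a homomorphism $\psi\colon\K_T(\Gr)\to\bK\ls\tau$. By (a), there is a weight $\xi$ with $\ord_\tau\psi([\mu])=\langle\xi,\mu\rangle$ for all $\mu$. Let $\xi^+$ be its dominant conjugate, and put $\omega=\omega_1+\dots+\omega_k$.

We compute the least value of $\ord_\tau\psi$ on the span in (c) in two ways. The fixed points give $\min_w\langle\xi,w\beta\rangle=\langle\xi^+,\beta\rangle$. The Schubert classes give $\langle\omega,\beta\rangle$, because
\[
\ord_\tau\psi(\cO_{wt_\gamma})\ge\langle\omega,\gamma\rangle\ge\langle\omega,\beta\rangle ,
\]
with equality for $t_\beta$. This holds for all antidominant $\beta$, so $\xi^+=\omega$. Hence exactly $N_P$ coroots are orthogonal to $\xi$, where $N_P$ is the number of roots of the Levi subgroup of $P$.

Let $\Sigma$ be the set of roots $\alpha$ such that $\rho_p(A)\subset V\ps\q$ for some choice of $u$. For $\alpha\in\Sigma$ and such a $u$, the map $\psi$ takes values in $V\ls\tau$. By (a), $\psi([\alpha^\vee])$ is a unit of this ring, so its lowest coefficient is a unit of $V$. By (b), it is $1$ modulo $u$. Its order is therefore zero, that is, $\langle\xi,\alpha^\vee\rangle=0$. Thus $|\Sigma|\le N_P$.

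On the other hand, exactly $N_P$ roots satisfy $s_\alpha p=p$. By Lemma~\ref{lem:blocks}, the inclusion holds for each of them and for every $u$. So these roots make up all of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
There is an isogeny $G'\times Z\to G$, with $G'$ semisimple and simply connected and $Z$ a torus. Passing to $G'\times Z$ changes $A$ by a finite free extension of $R$, and the result is a Laurent polynomial ring over the ring attached to $G'$. Both assertions descend along such an extension, so we may assume that $G=G'$. The claim about fibres then follows from Proposition~\ref{prop:poly}.

Being finite and free over the regular ring $R[\q]$, the ring $A$ is Cohen--Macaulay. By Serre's criterion, it is normal provided that $A_\fp$ is regular for each prime $\fp\subset R[\q]$ of height one.

Let $\delta=\prod_\alpha(1-e^\alpha)$. The Jacobian of the fundamental characters is the Weyl denominator, up to a unit \cite[\S8]{StR}, so $R[1/\delta]$ is \'etale over $R^W$. By \eqref{eq:inv} and Proposition~\ref{prop:poly}, the ring $A[1/\delta]$ is \'etale over a polynomial ring, and is therefore regular.

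There remains the case $\fp=\langle u\rangle$, with $u$ a prime factor of some $1-e^\alpha$. Consider a factor of rank two in Lemma~\ref{lem:blocks}. If $u^2$ divided $\Delta$, then $\Delta/u^2$ would have constant term $1$, and $\Delta$ would be a square in $V\ps\q$. Then $\rho_p$ would take values in $V\ps\q$ for both points $p$ of the orbit, contrary to Lemma~\ref{lem:poles}. So $\Delta$ has valuation $0$ or $1$ in the discrete valuation ring $O=V\ps\q_{\langle u\rangle}$, and $O[z]/\langle z^2-\Delta\rangle$ is regular. Hence $A\otimes_{R[\q]}O$ is regular. Since $O$ is faithfully flat over $R[\q]_\fp$, the ring $A_\fp$ is regular as well.

Finally, for an idempotent $e\in A$, the projective $R[\q]$-module $eA$ has constant rank. Specialize to $\K(X)$, which is $\Z$ modulo nilpotents. This shows that $e$ is $0$ or $1$, so the normal ring $A$ is a domain.
\end{proof}

\section{Relations of the polynomial quantum K-ring}\label{sec:main}

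Let $X=G/P$ with $G$ reductive, and fix an isomorphism of $R$-algebras
\[
\Phi\colon R[m_1,\dots,m_s]/\langle P_1,\dots,P_r\rangle\longrightarrow\K_T(X).
\]
Let $\Lambda$ be the localization of $R[\q]$ at a multiplicative subset of $1+\fq$; the case $\Lambda=R[\q]$ is allowed. Write $A_\Lambda=A\otimes_{R[\q]}\Lambda$. A \emph{quantization over $\Lambda$} consists of elements $\sigma_j\in A_\Lambda$ and polynomials $\tilde P_i\in\Lambda[\m]$ that reduce modulo $\fq$ to $\Phi(m_j)$ and $P_i$, and satisfy $\tilde P_i(\sigma_1,\dots,\sigma_s)=0$. It defines a homomorphism
\[
\widetilde\Phi\colon M=\Lambda[\m]/\langle\tilde P_1,\dots,\tilde P_r\rangle\longrightarrow A_\Lambda,\qquad m_j\longmapsto\sigma_j .
\]
The choice made in \cite{Nak} is $\sigma_j=\Phi(m_j)$.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $\sigma_j\in A$ be any lifts of the $\Phi(m_j)$, for instance these classes themselves. There are polynomials $\tilde P_1,\dots,\tilde P_r\in R[\q][\m]$ forming a quantization, and $d\in R[\q]$ with $d(0)=1$, such that
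\[
R[\q][1/d][m_1,\dots,m_s]/\langle\tilde P_1,\dots,\tilde P_r\rangle\longrightarrow A[1/d]
\]
is an isomorphism. Given finitely many points of $\Spec R[\q]$ at which the $\sigma_j$ generate the fibre of $A$, one can arrange that $d$ vanishes at none of them.
\item For every $\Lambda$ and every quantization over $\Lambda$, the ring $M$ has exactly one minimal prime $\fn$ with $\fn+\fq M\ne M$, and $\widetilde\Phi$ identifies $A_\Lambda$ with the normalization of $M/\fn$. The map $\widetilde\Phi$ is an isomorphism if and only if $M$ is a normal domain.
\end{enumerate}
\end{thm}

\begin{proof}
The points at which the $\sigma_j$ generate form an open set, namely the complement of the support of the cokernel of $R[\q][\m]\to A$. As $R[\q]$ is a Jacobson ring, each given point specializes to a closed point of this set. The fibres there are local complete intersections by Theorem~\ref{thm:normal}, so (1) follows from Theorem~\ref{thm:lift}. Part (2) follows from Theorem~\ref{thm:normal} and Proposition~\ref{prop:normalization}.
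\end{proof}

Any $d$ as in (1) must vanish wherever the $\sigma_j$ fail to generate. By the theorem, these are exactly the zeros common to all possible $d$.

The same proof gives (1) for the quantum K-ring equivariant under any subtorus of $T$, including the non-equivariant ring. If the derived group of $G$ is simply connected, then (2) also holds with $R^W$, $\K_G(X)$ and $A^W$ in place of $R$, $\K_T(X)$ and $A$. Indeed, $A^W$ is a normal domain and is free over $R^W[\q]$.

Denominators can be forced by the relations alone.

\begin{prop}\label{prop:sharp}
Let $G$ be semisimple and simply connected, and $P\ne G$. There is a presentation of $\K_T(X)$ whose generators lift to generators of $A$, but for which no quantization over $R[\q]$ makes $\widetilde\Phi$ an isomorphism.
\end{prop}

\begin{proof}
Take the presentation of $A$ from Proposition~\ref{prop:poly}, with Jacobian determinant $J\in A$. Setting $\q=0$ gives a presentation of $\K_T(X)$ with Jacobian $J_0$. Since $\K_T(X)$ is free over $R$ and becomes \'etale over $\bK$, the element $J_0$ is not a zero divisor.

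Choose a polynomial $h$ in the generators that represents the line bundle $\cL=\cL_{\omega_1}$. Add a generator $z$ and the relation $hz$. As $\cL$ is a unit, this is again a presentation of $\K_T(X)$, and its Jacobian is $\cL J_0$.

Suppose that a quantization of it presents $A$, with Jacobian $J'\in A$. Both $J$ and $J'$ generate the zeroth Fitting ideal of $\Omega_{A/R[\q]}$. Since $A$ is a domain, $J'=\varepsilon J$ for a unit $\varepsilon$, and $\varepsilon\equiv\cL$ modulo $\fq$. The product $\prod_{w\in W}w(\varepsilon)$ is a unit of $A^W$, hence equal to $\pm1$ by Proposition~\ref{prop:poly}. But modulo $\fq$ it is $\cL^{|W|}\ne\pm1$.
\end{proof}

For $G$-equivariant presentations the denominators can be made explicit. Put
\[
\Z_\loc=\Z[\q,(1-q_1)^{-1},\dots,(1-q_k)^{-1}],\qquad A_\loc=A\otimes_{\Z[\q]}\Z_\loc .
\]

\begin{prop}\label{prop:homog}
Let $G$ be semisimple and simply connected, with fundamental characters $\chi=(\chi_1,\dots,\chi_n)$. Suppose that $\K_G(X)=\Z[\chi,\m]/\langle P_i(\chi,\m)\rangle$, and that the $m_j$ generate $\K_G(X)$ as a ring. Then there are lifts $\sigma_j\in A^W_\loc$ and an $n$-tuple $\eta$ of elements of $\fq\Z_\loc[\m]$ such that the relations $P_i(\chi-\eta,\m)$ present $A_\loc^W$ over $R^W\otimes\Z_\loc$, and $A_\loc$ over $R\otimes\Z_\loc$.
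\end{prop}

\begin{proof}
By Proposition~\ref{prop:poly}, we have $A^W_\loc=\Z_\loc[a_1^{\pm1},\dots,a_k^{\pm1},b_{k+1},\dots,b_n]$. So there is an isomorphism of $\Z_\loc$-algebras $\theta\colon\K_G(X)\otimes\Z_\loc\to A^W_\loc$ that is the identity modulo $\fq$. The elements $\sigma_j=\theta(m_j)$ generate $A^W_\loc$ over $\Z_\loc$. We can therefore write $\chi-\theta(\chi)=\eta(\sigma)$, with $\eta$ as in the statement. The ideal of relations among $\theta(\chi)$ and $\sigma$ is generated by the $P_i$. Now apply the automorphism $\chi\mapsto\chi-\eta$ of $\Z_\loc[\chi,\m]$, and use \eqref{eq:inv}.
\end{proof}

The hypothesis on the $m_j$ can always be met by adding $n$ generators $m_{s+i}$ and the relations $m_{s+i}-\chi_i$.

\section{The Whitney presentation without completion}\label{sec:Whitney}

\subsection{Partial flag manifolds}
Let $G=\GL_n$ and $X=\Fl(r_1,\dots,r_k;n)$, with tautological bundles $\cS_j$ of rank $r_j$, where $r_0=0$ and $r_{k+1}=n$. Write $\lambda_y(E)=\sum_\ell y^\ell\wedge^\ell E$. Huq-Kuruvilla \cite{HK} proved the relations
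\begin{multline}\label{eq:Whitney}
\lambda_y(\cS_{j+1})=\lambda_y(\cS_j)\star\lambda_y(\cS_{j+1}/\cS_j)\\
+y^{r_{j+1}-r_j}\frac{q_j}{1-q_j}\det(\cS_{j+1}/\cS_j)\star\bigl(\lambda_y(\cS_j)-\lambda_y(\cS_{j-1})\bigr),\qquad1\le j\le k,
\end{multline}
which had been conjectured by the authors of \cite{QKW}. We regard the nontrivial exterior powers of $\cS_j$ and $\cS_{j+1}/\cS_j$, for $1\le j\le k$, as variables, and the coefficients of the powers of $y$ as relations. At $\q=0$ they present $\K_T(X)$, and after completion they present $\QK_T(X)$; see \cite[Proposition~5.1 and Corollary~5.4]{Nak}.

\begin{cor}
The relations \eqref{eq:Whitney} present $A_\loc$ over $R[\q,(1-q_1)^{-1},\dots,(1-q_k)^{-1}]$.
\end{cor}

\begin{proof}
The relations are defined over $R^W\otimes\Z_\loc$, where $R^W=\Z[e_1,\dots,e_{n-1},e_n^{\pm1}]$ and $e_\ell=\wedge^\ell\cS_{k+1}$. Let $M$ be the ring they define over this base. The map $M\to A_\loc^W$ is an isomorphism modulo $\fq$, as one sees after the free extension $R^W\subset R$.

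The $j$-th group of relations expresses each $\wedge^\ell\cS_{j+1}$ in terms of earlier variables. Eliminate these in turn. What remains is the polynomial ring over $\Z_\loc$ in the $\wedge^\ell\cS_1$ and the $\wedge^\ell(\cS_{j+1}/\cS_j)$, with the expression for $e_n$ inverted. This is a normal domain. The $G$-equivariant form of Theorem~\ref{thm:main}(2) gives $M\simeq A^W_\loc$, and we conclude by \eqref{eq:inv}.
\end{proof}

For $\Fl(1,n-1;n)$, it was shown in \cite{QKW} that the completion can be replaced by localization at all of $1+\fq$. Other presentations and relations have been obtained in type A \cite{MNS,AHMOX}, in type C \cite{KN}, and from minuscule weights \cite{BHIKY}. The recent preprint \cite{Toda} obtains a Borel presentation of $\QK_T(G/B)$ from $q$-difference Toda Hamiltonians, and it too works over a complete ring. Theorem~\ref{thm:main}(2) recovers $A$ from any quantized presentation whose relations become polynomial after clearing denominators in $1+\fq$.

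\subsection{Examples for projective spaces}
For $\bP^{n-1}$ with torus weights $T_1,\dots,T_n$, put $a=\cO(-1)$. Then $A=R[a]$ with $q=\prod_i(1-a/T_i)$, and the quantum and classical powers $a^i$ agree for $i<n$; see \cite{BM}.

\begin{example}[The relations must be chosen]
For $\bP^1$, the polynomial
\[
\tilde P=(1-qm)\bigl((1-m/T_1)(1-m/T_2)-q\bigr)
\]
quantizes the usual relation. The extra component $qm=1$ survives the inversion of any $d$ with $d(0)=1$. Even $R\ps q[m]/\langle\tilde P\rangle$ has the quotient $R\ls q$, so it is not finite over $R\ps q$. For this reason \cite[Theorem~4.1]{Nak} has to be read in $R[\m]\ps\q$, as in its proof. Theorem~\ref{thm:main}(1) shows that for suitable relations it does hold in $R\ps\q[\m]$.
\end{example}

\begin{example}[No fixed denominator suffices]
For $\bP^2$, put $x=1-a$ and fix an integer $c\ge2$. The classes $x+cx^2$ and $(T_i-1)x$, $i=1,2,3$, generate $\K_T(\bP^2)$. Indeed, at a maximal ideal of $R$, either some $T_i-1$ is a unit or the fibre is of the form $\F[x]/\langle x^3\rangle$.

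Take these classes as the $\sigma_j$. At $T_1=T_2=T_3=1$ we have $x^3=q$, and only $\sigma=x+cx^2$ survives. The determinant of $1,\sigma,\sigma^2$ with respect to $1,x,x^2$ is $1-c^3q$. So $d$ must vanish at $T_i=1$, $q=c^{-3}$, and no single $d$ works for all $c$.
\end{example}

\begin{example}[Inverting $1-q$ does not suffice for any lifts]\label{ex:K1}
Let $G=\SL_2\times\mathbb G_m$ and $X=\bP^1$. Then $R=\Z[t^{\pm1},v^{\pm1}]$ and $q=Q(a)$, where $Q(m)=(1-tm)(1-t^{-1}m)$. Put $A_0=\K_T(X)$.

We first show that the map of algebraic K-groups $K_1(A_\loc)\to K_1(A_0)$ is not onto. The two rings are Laurent polynomial rings in $v$ over rings $A'_\loc$ and $A_0'$. The ring $A'_\loc$ is regular, so $NK_1(A'_\loc)=0$. The ring $A_0'$ is the fibre product of two copies of $\Z[t^{\pm1}]$ over $\Z[t]/\langle t^2-1\rangle$. Milnor's Mayer--Vietoris sequence embeds $NK_2(\Z[t]/\langle t^2-1\rangle)$ in $NK_1(A'_0)$, and the former group is nonzero \cite{GWL}. The claim now follows from Bass's fundamental theorem; see \cite[Chapters~III and~V]{Wei}.

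Choose $\Gamma\in\GL_N(A_0)$ whose class does not lift, and represent it by a matrix $\Gamma(m)$ over $R[m]$. The generators $m$ and $\mathbf z=(z_1,\dots,z_N)$, with the relations $Q(m)$ and $\Gamma(m)\mathbf z$, present $A_0$. Suppose that a quantization presents $A_\loc$, with lifts $a+q\mu$ and $q\zeta$ of the generators. The conormal sequence over $R$ gives an exact sequence
\[
A_\loc^{N+1}\longrightarrow A_\loc\,dq\oplus A_\loc\,dm\oplus A_\loc^N\,d\mathbf z\longrightarrow A_\loc\,da\longrightarrow0 .
\]
So the differentials of the $N+1$ relations, together with a preimage of $da$, form a basis of the middle term. Compare it with the basis $dq$, $e=dm-\mu\,dq$, $\mathbf e=d\mathbf z-\zeta\,dq$.

Modulo $q$, the elements $dq,e,\mathbf e$ map to $Q'(a)\,da$, $da$ and $0$, and $Q'(a)$ is not a zero divisor in $A_0$. The differentials of the relations map to zero, so they must reduce to $Q'(a)e-dq$ and $\Gamma\mathbf e$. Up to elementary operations, the preimage of $da$ reduces to $e$. The class of the transition matrix in $K_1(A_\loc)$ therefore lifts that of $\Gamma$, up to the class of $-1$. This is a contradiction.
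\end{example}

\end{document}
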